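\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\FF{{\mathbb F}}
\newcommand\ev{{\mathrm E}}
\newcommand\pr{{\mathrm P}}
\newcommand\A{{\mathcal A}}
\newcommand\BM{{\mathcal B}}
\newcommand\M{{\mathcal M}}
\newcommand\Sc{{\mathcal S}}
\newcommand\G{{\mathfrak G}}
\newcommand\one{{\mathbf 1}}
\newcommand\tr{\operatorname{tr}}
\newcommand\Cov{\operatorname{Cov}}

\title{The spiked hard edge by self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ram\'irez and Rider showed that the smallest eigenvalues of a spiked Wishart matrix converge to the inverse eigenvalues of a random integral operator. We give a short proof of this result in its full range: one spike for all $\beta>0$, finitely many spikes for $\beta=1,2,4$, and every real $a>-1$. No estimate on the growth of random matrix products is needed. The distant columns of the inverse matrix model factor through a smaller copy of the same model. As a result, tightness of the Hilbert--Schmidt norm, which follows from an exact computation, upgrades local convergence to convergence in that norm.
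\end{abstract}

\section{Introduction}

When a Gaussian data matrix is nearly square, the smallest eigenvalues of its sample covariance matrix press against the origin. Their scaling limit is known as the hard edge. To fix notation, let $X$ be an $n\times(n+a)$ matrix of independent unit Gaussians over $\FF=\RR$, $\mathbb C$ or $\mathbb H$, and put $\beta=1$, $2$ or $4$ accordingly. (A unit Gaussian has $\beta$ independent centered real components of variance $1/\beta$.) The spiked Wishart ensemble is $\Sigma^{1/2}XX^\dagger\Sigma^{1/2}$, where $\Sigma=\Sigma_r\oplus I_{n-r}$ and $\Sigma_r$ is a deterministic positive definite $r\times r$ matrix. Both $r$ and $a$ stay fixed as $n$ grows.

Without spikes, the complex hard edge is governed by the Bessel kernel \cite{TW}. Edelman and Sutton \cite{ES} conjectured a description by a random operator for all $\beta>0$, and Ram\'irez and Rider proved it in \cite{RR09}. At the other end of the spectrum, the effect of spikes was determined for $\beta=2$ by Baik, Ben Arous and P\'ech\'e \cite{BBP}, and was expressed as a boundary condition for a random operator by Bloemendal and Vir\'ag \cite{BV1,BV2}. The hard edge responds to spikes of size $1/n$. In that regime Desrosiers and Forrester \cite{DF} found the correlation kernel for $\beta=2$, and Ram\'irez and Rider \cite{RR17} found the limiting operator. Our purpose is to give a simpler proof of this last result.

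The operator approach starts from the matrix models of \cite{DE,BV2}. Let $B=B_n$ be the $n\times n$ band matrix with independent entries
\begin{equation}\label{model}
B_{ij}\sim\begin{cases}
\beta^{-1/2}\chi_{\beta(n+a-i+1)} & \text{if } j=i,\\
\text{unit Gaussian} & \text{if } i<j<i+r,\\
\beta^{-1/2}\chi_{\beta(n-r-i+1)} & \text{if } j=i+r,
\end{cases}
\end{equation}
and zeros elsewhere. Then $W_{n,\Sigma}=B\Sigma B^\dagger$ has the eigenvalue law of the spiked Wishart ensemble.\footnote{This is the model for which the theorems of \cite{RR17} are proved. In it $\Sigma$ acts on the smaller of the two dimensions of $X$.} The definition makes sense for every real $a>-1$. When $r=1$ no Gaussians appear, so it also makes sense for every $\beta>0$; for $\beta\notin\{1,2,4\}$ we take $\FF=\RR$. We work in this generality throughout. The model is self-similar: deleting its first $i$ rows and columns leaves a copy of $B_{n-i}$.

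\subsection*{The limit theorems}

The following are Theorems 1 and 2 of \cite{RR17}, with trace class in place of compactness.

\begin{theorem}\label{thm1}
Let $\beta>0$, $a>-1$ and $c\in(0,\infty]$. For a standard Brownian motion $b$, put
\[
\mathfrak m(dx)=e^{-(a+1)x-\frac{2}{\sqrt\beta}b(x)}dx,\qquad
\mathfrak s(dx)=e^{ax+\frac{2}{\sqrt\beta}b(x)}dx .
\]
Almost surely, the operator
\[
\G f(x)=\int_0^\infty\Big(\int_0^{x\wedge y}\mathfrak s(dz)+\frac1c\Big)f(y)\,\mathfrak m(dy)
\]
is positive and trace class on $L^2(\RR_+,\mathfrak m)$, with simple inverse eigenvalues $0<\Lambda_0<\Lambda_1<\cdots$. If $r=1$ and $n\Sigma_1\to c$, then the increasingly ordered eigenvalues of $nW_{n,\Sigma}$ converge to $(\Lambda_k)$ in finite dimensional distributions.
\end{theorem}

For several spikes, let $\BM$ be an $r\times r$ matrix of independent Brownian motions. Off the diagonal they are $\FF$-valued, with unit Gaussian law at time one. On the diagonal they are real, with variance $1/\beta$ at time one. Define
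\begin{equation}\label{AMS}
\begin{gathered}
d\A_x=\A_x\,d\BM_x+\Big(\frac1{2\beta}-\frac a2\Big)\A_x\,dx,\qquad \A_0=I,\\
\M_x=e^{-rx}\A_x^{}\A_x^\dagger,\qquad \Sc_x=(\A_x^{}\A_x^\dagger)^{-1}.
\end{gathered}
\end{equation}
As the solution of a linear equation, $\A_x$ is almost surely invertible for all $x$. Write $L^2[\M]$ for the space of $f:\RR_+\to\FF^r$ with $\int_0^\infty f^\dagger\M f\,dx<\infty$.

\begin{theorem}\label{thm2}
Let $r>1$, $\beta\in\{1,2,4\}$ and $a>-1$. Suppose that $(n\Sigma_r)^{-1}$ converges to a non-negative definite, possibly singular, matrix denoted $C^{-1}$. Almost surely, the operator
\begin{equation}\label{Gr}
\G_rf(x)=\int_0^\infty\Big(\int_0^{x\wedge y}\Sc_z\,dz+C^{-1}\Big)\M_yf(y)\,dy
\end{equation}
is positive and trace class on $L^2[\M]$, with simple inverse eigenvalues $0<\Lambda_{r,0}<\Lambda_{r,1}<\cdots$. The increasingly ordered eigenvalues of $nW_{n,\Sigma}$ converge to $(\Lambda_{r,k})$ in finite dimensional distributions.
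\end{theorem}

For $r=1$, taking $\BM=-b/\sqrt\beta$ gives $\A_x=e^{-b(x)/\sqrt\beta-ax/2}$, so that $\G_1=\G$ with $C=c$. We therefore prove both theorems at once.

\subsection*{Earlier proofs and the present one}

We keep the framework of \cite{RR09,RR17}: invert $B$, regard the inverse as an integral operator, treat the spikes as a finite rank term, and prove convergence in Hilbert--Schmidt norm. On bounded intervals this is a routine diffusion approximation. The difficulty is to show that the rest of the kernel is small, uniformly in $n$.

Both papers do so by dominating the kernel. For $r=1$ this takes a law of the iterated logarithm for a triangular array. For $r>1$ it takes three estimates: an analysis of the interacting diffusion formed by the singular values of $\A_s^{-1}\A_t$, an iterated logarithm bound on the discrete matrix product until $O(\log n)$ steps remain, and a separate treatment of those last steps. More recently, Rider and Valk\'o \cite{RV26} have extended the unspiked limit to a larger family of block models. For $r=1$ without spikes, quantitative couplings are given by Li, Valk\'o and Xu \cite{LVX}, for slowly growing $a$, and by Kwak \cite{Kwak}, for $a>0$. We do not know of another proof of Theorem \ref{thm2}.

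The argument below uses none of these estimates, and it gives no rate. It rests on two observations. First, the Hilbert--Schmidt norm of the scaled inverse is tight, because the norm of its first row has an explicit law. The limit kernel is then square integrable, so some of its distant columns are small. Second, by self-similarity, everything to the right of a given column is controlled by that one column and a smaller copy of the model. This is inequality \eqref{key}. Hence one small column makes the whole tail small.

The ingredients of the first observation are not new. The law of the row is classical for Wishart matrices \cite{Muirhead}. The recursion that gives it for all $\beta$ is a beta--gamma identity of the kind studied by Chamayou and Letac \cite{CL}, and is a discrete relative of Dufresne's identity \cite{Duf}; see \cite{RV16,ABO} for matrix versions. Bounding an inverse through its action on one random direction is an idea used by Sankar, Spielman and Teng \cite{SST}. What we add is the passage from tightness to convergence.

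Section \ref{sec:tight} proves tightness and Section \ref{sec:limit} proves convergence. Section \ref{sec:simple}, which is not needed for convergence, shows that the limiting eigenvalues are simple. Throughout, $\|\cdot\|$ is the Hilbert--Schmidt norm and $\Rightarrow$ is convergence in law. Multiplicities are counted over $\FF$. Standard spectral facts apply over $\mathbb H$ by viewing the operators as real ones, which repeats each eigenvalue four times.

\section{Tightness of the inverse}\label{sec:tight}

We use two standard facts about the model \eqref{model}.

\medskip\noindent
{\bf Band reduction} \cite{BV2}. For $\beta=1,2,4$ and integer $a\ge0$, one can realize $XX^\dagger=VB^\dagger BV^\dagger$ with a random unitary $V=I_r\oplus V'$.

\medskip\noindent
To recall the construction, rotate the rows of $X^\dagger$ to make its first $r$ columns upper triangular. Then rotate the remaining columns to make their first $r$ rows lower triangular. What is left is an independent Gaussian matrix with $r$ fewer rows and columns, and one repeats.

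\medskip\noindent
{\bf Spectral weights} \cite[Theorem 3.4]{DE}. For $r=1$, $\beta>0$ and $a>-1$, the squared first coordinates $(q_1,\dots,q_n)$ of the unit eigenvectors of $B^\dagger B$ are Dirichlet$(\frac\beta2,\dots,\frac\beta2)$ and independent of the eigenvalues.

\medskip
The first fact extends to real $a$ by a change of measure.

\begin{lemma}\label{lem:invariant}
Let $\beta=1,2,4$, $a>-1$ and $n\ge r$. There is a random unitary $V=I_r\oplus V'$ such that the law of $Y=VB^\dagger BV^\dagger$ is invariant under unitary conjugation and does not depend on $r$.
\end{lemma}

\begin{proof}
For $a=0$, take $Y=XX^\dagger$. Now reweight the probability measure by the normalized version of $\prod_iB_{ii}^{\beta a}$, which is integrable for $a>-1$. This turns the model with parameter $0$ into the model with parameter $a$. The weight is the product of the eigenvalues of $Y$ raised to the power $\beta a/2$, so both properties of $Y$ persist.
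\end{proof}

Let $\rho_n$ be the squared norm of the first $r$ rows of $B_n^{-1}$, and let $\tau_n=\|B_n^{-1}\|^2$.

\begin{lemma}\label{lem:tight}
The sequence $\rho_n+\tau_n/n$, $n\ge r$, is tight.
\end{lemma}

\begin{proof}
We have $\rho_n=\sum_{i\le r}((B^\dagger B)^{-1})_{ii}$ and $\tau_n=\tr(B^\dagger B)^{-1}$. For $\beta=1,2,4$ these equal $\sum_{i\le r}(Y^{-1})_{ii}$ and $\tr Y^{-1}$. By Lemma \ref{lem:invariant}, the diagonal entries of $Y^{-1}$ are identically distributed and the law of $Y$ is the same for all $r$. So it is enough to treat $r=1$.

In that case we claim that
\begin{equation}\label{rowlaw}
1/\rho_n\sim\beta^{-1}\chi^2_{\beta(a+1)}\qquad\text{for every }n.
\end{equation}
For $n=1$ this is the law of $B_{11}^2$. For $n>1$, back substitution gives $\rho_n=B_{11}^{-2}(1+B_{12}^2\rho')$, where $\rho'$ is a copy of $\rho_{n-1}$ independent of $B_{11}$ and $B_{12}$. Thus
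\[
\frac1{\rho_n}=B_{11}^2\cdot\frac{1/\rho'}{1/\rho'+B_{12}^2}.
\]
By induction the fraction is Beta$\big(\frac{\beta(a+1)}2,\frac{\beta(n-1)}2\big)$. It is independent of $B_{11}^2\sim\beta^{-1}\chi^2_{\beta(n+a)}$, so the product has the law \eqref{rowlaw}.

Next let $\mu_1,\dots,\mu_n$ be the eigenvalues of $(B^\dagger B)^{-1}$, so that $\rho_n=\sum_k\mu_kq_k$ and $\tau_n=\sum_k\mu_k$. Fix $0<p<1\wedge\frac{\beta(a+1)}2$. Concavity gives $\rho_n^p\ge\tau_n^p\sum_k(\mu_k/\tau_n)\,q_k^p$, and then independence gives
\[
\ev[\rho_n^p]\ \ge\ \ev[(\tau_n/n)^p]\;\ev[(nq_1)^p].
\]
By \eqref{rowlaw}, the left side is a finite constant. The last factor is bounded away from zero, since $nq_1\Rightarrow\beta^{-1}\chi^2_\beta$. Hence $\ev[(\tau_n/n)^p]$ is bounded.
\end{proof}

\section{The operator limit}\label{sec:limit}

\subsection{Discrete and limiting kernels}

Cut $B$ into $r\times r$ blocks, the last being smaller if $r$ does not divide $n$. The result is block bidiagonal, with upper triangular blocks $D_k$ on the diagonal and lower triangular blocks $O_k$ above them. Conjugation by $I_r\oplus(-I_r)\oplus I_r\oplus\cdots$ changes neither $\rho_n$, $\tau_n$ nor the spectrum of $W_{n,\Sigma}$, so in this section we replace each $O_k$ by $-O_k$. The blocks of the inverse then vanish below the diagonal, and
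\begin{equation}\label{inverse}
[B^{-1}]_{ij}=T_i\cdots T_{j-1}D_j^{-1}\quad\text{for }i\le j,\qquad T_k=D_k^{-1}O_k .
\end{equation}
Put $\Pi_k=T_1\cdots T_{k-1}$, with $\Pi_1=I$.

Let $n_k=n-r(k-1)$ be the size of the corner of $B$ that begins with block $k$. Give this block the interval $\Delta_k=[t_k,t_{k+1})$, where $t_1=0$ and $t_{k+1}=t_k+1/n_k$. Write $k(t)$ for the index with $t\in\Delta_{k(t)}$. Since $t_k=r^{-1}\log(n/n_k)+O(1/n_k)$,
\begin{equation}\label{clock}
n_{k(t)}/n\to e^{-rt}\qquad\text{uniformly for bounded }t.
\end{equation}
In particular, for large $n$ a bounded time interval involves only blocks of full size.

Embed $\FF^n$ isometrically in $L^2=L^2(\RR_+,\FF^r)$ by sending a vector with blocks $v_k$ to $\sum_k\sqrt{n_k}\,v_k\one_{\Delta_k}$, the last block being padded with zeros. Matrices act as zero on the orthogonal complement of the image. Let $K_n=n^{-1/2}B^{-1}$, and let $R_n:L^2\to\FF^r$ be given by the first $r$ rows of $B^{-1}$. Then
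\begin{equation}\label{Gn}
(nW_{n,\Sigma})^{-1}=K_n^\dagger K_n^{}+R_n^\dagger\Theta_n^{}R_n^{},\qquad
\Theta_n=(n\Sigma_r)^{-1}-n^{-1}I\to C^{-1}.
\end{equation}
For $s\in\Delta_i$ and $t\in\Delta_j$, with blocks of full size, the kernels are
\begin{equation}\label{kernels}
R_n(t)=\Pi_j\,\sqrt{n_j}\,D_j^{-1},\qquad
K_n(s,t)=\sqrt{n_i/n}\;\Pi_i^{-1}R_n(t)\,\one_{i\le j}.
\end{equation}

The limit of $\Pi_{k(t)}$ will be $\Phi_t=e^{-rt/2}\A_t$, which solves
\begin{equation}\label{Phi}
d\Phi_t=\Phi_t(d\BM_t+\kappa\,dt),\qquad\Phi_0=I,\qquad\kappa=\frac1{2\beta}-\frac{a+r}2 .
\end{equation}
Accordingly, define $R$ and $K$ by the kernels
\[
R(t)=\Phi_t,\qquad K(s,t)=e^{-rs/2}\,\Phi_s^{-1}\Phi_t\,\one_{s\le t}.
\]
We combine each pair into a single map from $L^2$ to $\FF^r\oplus L^2$, writing $J_n=(R_n,K_n)$ and $J=(R,K)$. Note that $\|J_n\|^2=\rho_n+\tau_n/n$.

\subsection{Reduction to Hilbert--Schmidt convergence}

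\begin{theorem}\label{thm:HS}
The operator $J$ is almost surely Hilbert--Schmidt, and $J_n\Rightarrow J$ in Hilbert--Schmidt norm.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}, apart from simplicity]
Multiplication of Hilbert--Schmidt operators is continuous into the trace class. By \eqref{Gn} and Theorem \ref{thm:HS},
\[
(nW_{n,\Sigma})^{-1}\Rightarrow G:=K^\dagger K+R^\dagger C^{-1}R\qquad\text{in trace norm}.
\]
Lidskii's inequality bounds the $\ell^1$ distance between the decreasing eigenvalue sequences of two non-negative operators by their distance in trace norm. So these sequences converge in law in $\ell^1$.

If $Kg=0$, then $\int_s^\infty\Phi_tg(t)\,dt=0$ for all $s$, whence $g=0$. Thus all eigenvalues of $G$ are strictly positive, and we may pass to reciprocals. Finally, $\Phi\Phi^\dagger=\M$ and $e^{-rs}\M_s^{-1}=\Sc_s$, so $G$ has the kernel
\[
\Phi_x^\dagger\Big(\int_0^{x\wedge y}\Sc_s\,ds+C^{-1}\Big)\Phi_y .
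\]
The map $f\mapsto\Phi^\dagger f$ is unitary from $L^2[\M]$ onto $L^2$, and $G(\Phi^\dagger f)=\Phi^\dagger\G_rf$. Hence $G$ and $\G_r$ are unitarily equivalent.
\end{proof}

Theorem \ref{thm:HS} is proved in the next two subsections. Let $J_n^L$ and $J^L$ denote the operators obtained by restricting the kernels to $t\le L$. We also need the squared norm of a single column of $J$, and its discrete counterpart:
\begin{align*}
Z(t)&=\|\Phi_t\|^2+\int_0^te^{-rs}\|\Phi_s^{-1}\Phi_t\|^2ds,\\
Z_n(t)&=\|\Pi_m\|^2+\frac1n\sum_{i<m}\|\Pi_i^{-1}\Pi_m\|^2,\qquad m=k(t).
\end{align*}
Thus $\|J\|^2=\int_0^\infty Z(t)\,dt$.

\subsection{Convergence on bounded intervals}

We use the usual diffusion approximation in the following form. Covariances refer to the real coordinates of a matrix.

\begin{proposition}[A special case of {\cite[Chapter 7, Theorem 4.1]{EK}}]\label{prop:diffusion}
For each $n$, let $T_k$ be independent random $r\times r$ matrices, and let $0=t_1<t_2<\cdots$ be deterministic times, the last of which tends to infinity with $n$. Suppose that, uniformly for bounded $t_k$, the steps $h_k=t_{k+1}-t_k$ tend to zero and
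\[
\frac{\ev[T_k-I]}{h_k}\to\kappa I,\qquad
\frac{\Cov(T_k)}{h_k}\to\Cov(\BM_1),\qquad
\ev\|T_k-I\|^4=O(h_k^2).
\]
Then the process equal to $T_1\cdots T_{k-1}$ on $[t_k,t_{k+1})$ converges in law, uniformly on compact sets, to the solution of \eqref{Phi}.
\end{proposition}

\begin{lemma}\label{lem:local}
For each $L<\infty$, we have $J_n^L\Rightarrow J^L$ in Hilbert--Schmidt norm, and $Z_n(L)\Rightarrow Z(L)$.
\end{lemma}

\begin{proof}
The pairs $(D_k,O_k)$ are independent, and the law of each depends only on $N=n_k=1/h_k$. By \eqref{clock}, it suffices to check the three conditions as $N\to\infty$.

As $\nu\to\infty$, the variable $\chi_\nu-\sqrt\nu$ converges, with all moments, to a centered Gaussian of variance $1/2$. Also $\sqrt\nu/\chi_\nu\to1$ in $L^p$ for each finite $p$. It follows that $O_k-D_k\Rightarrow\BM_1$ with all moments. It also follows that $\sqrt N D_k^{-1}\to I$ in each $L^p$, because the inverse of the triangular matrix $D_k/\sqrt N$ is a polynomial in its off-diagonal entries and the reciprocals of its diagonal entries. Therefore
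\[
\sqrt N\,(T_k-I)=\sqrt N D_k^{-1}(O_k-D_k)\Rightarrow\BM_1
\]
with all moments. This gives the second and third conditions.

For the first, note that conjugation by a diagonal matrix of signs preserves the laws of $D_k$ and $O_k$. Hence $\ev D_k^{-1}$ and $\ev O_k$ are diagonal, and so is their product $\ev T_k$. From $\ev\chi_\nu^p=\nu^{p/2}\big(1+\frac{p(p-2)}{4\nu}+O(\nu^{-2})\big)$ with $p=\pm1$,
\[
(\ev T_k)_{ii}=\ev\big[\chi^{-1}_{\beta(N+a-i+1)}\big]\,\ev\big[\chi^{}_{\beta(N-r-i+1)}\big]=1+\frac\kappa N+O(N^{-2}).
\]
Proposition \ref{prop:diffusion} now yields $\Pi_{k(t)}\Rightarrow\Phi_t$, uniformly on compact sets.

On a bounded time interval we also have $\ev\|n_j^{-1/2}D_j-I\|^4=O(n^{-2})$. A union bound over at most $n$ indices shows that $\sqrt{n_j}\,D_j^{-1}\to I$ uniformly there, in probability. By Skorokhod's representation we may take both convergences to be almost sure. Since $\Phi$ is continuous and invertible, $\Pi_{k(t)}^{-1}\to\Phi_t^{-1}$ locally uniformly as well.

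Restricted to $t\le L$, the kernels \eqref{kernels} are then uniformly bounded, supported in a fixed bounded set, and convergent to those of $J^L$ for $s\ne t$. So they converge in $L^2$. Finally, $1/n=(n_i/n)|\Delta_i|$, so the sum in $Z_n(L)$ is a Riemann sum for the integral in $Z(L)$.
\end{proof}

\subsection{Removing the cutoff}

\begin{proof}[Proof of Theorem \ref{thm:HS}]
Put $\delta(u)=\sup_{n\ge r}\pr(\|J_n\|^2>u)$. By Lemma \ref{lem:tight}, $\delta(u)\to0$ as $u\to\infty$.

\medskip
{\em Step 1: the limit has small columns.} By Lemma \ref{lem:local},
\[
\pr(\|J^L\|^2>u)\le\liminf_{n\to\infty}\pr(\|J_n^L\|^2>u)\le\delta(u).
\]
Letting $L\to\infty$ and then $u\to\infty$ shows that $\|J\|^2=\int_0^\infty Z(t)\,dt$ is almost surely finite. In particular $\|J-J^L\|\to0$ almost surely. Moreover, $\int_\ell^{\ell+1}(Z(t)\wedge1)\,dt\to0$ almost surely as $\ell\to\infty$, and hence in mean. By Fubini's theorem there are deterministic $L_\ell\in[\ell,\ell+1]$ for which $\ev[Z(L_\ell)\wedge1]\to0$. That is,
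\begin{equation}\label{smallcolumn}
Z(L_\ell)\to0\qquad\text{in probability}.
\end{equation}

{\em Step 2: one column controls the tail.} Fix $L$, take $n$ large, and put $m=k(L)$. Let $B'$ be the lower right corner of $B$ that begins with block $m$. It is a copy of $B_{n_m}$; write $\rho'$, $\tau'$ and $J'$ for the associated objects.

The kernel of $J_n-J_n^L$ involves only the block columns $j\ge m$ of $B^{-1}$. In these columns, the block rows $i\ge m$ form the matrix $(B')^{-1}$. By \eqref{inverse}, each block row $i<m$ equals $\Pi_i^{-1}\Pi_m$ times the first block row of $(B')^{-1}$, and the part belonging to $R_n$ equals $\Pi_m$ times that same row. Summing squared norms,
\begin{equation}\label{key}
\|J_n-J_n^L\|^2\ \le\ Z_n(L)\,\rho'+\frac{\tau'}n\ \le\ \Big(Z_n(L)+\frac{n_m}n\Big)\|J'\|^2 .
\end{equation}

{\em Step 3: conclusion.} Since $J'$ is a copy of $J_{n_m}$, it follows from \eqref{key}, \eqref{clock} and Lemma \ref{lem:local} that, for any $\epsilon,u>0$,
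\[
\limsup_{n\to\infty}\pr\big(\|J_n-J_n^L\|^2\ge\epsilon\big)\le\pr\big(Z(L)+e^{-rL}\ge\epsilon/u\big)+\delta(u).
\]
Take $L=L_\ell$, let $\ell\to\infty$ using \eqref{smallcolumn}, and then let $u\to\infty$. We obtain
\[
\lim_{\ell\to\infty}\limsup_{n\to\infty}\pr\big(\|J_n-J_n^{L_\ell}\|^2\ge\epsilon\big)=0 .
\]
We already know that $J_n^{L_\ell}\Rightarrow J^{L_\ell}$ for each $\ell$, and that $J^{L_\ell}\to J$. These three statements imply $J_n\Rightarrow J$ \cite[Theorem 3.2]{Bill}.
\end{proof}

\section{Simplicity of the spectrum}\label{sec:simple}

It remains to show that the limiting eigenvalues are distinct. For $r=1$ this is uniqueness for a differential equation, as in \cite{RR09}. For $r>1$ we add the spikes one at a time in the unspiked eigenbasis. Rank one updates of this kind are familiar for finite Wishart matrices; see for instance \cite{For}.

\begin{proof}[Proof of simplicity for $r=1$]
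Suppose that $f=\Lambda\G_1f$, and put $g(x)=\Lambda\int_x^\infty\M_yf(y)\,dy$. Then
\[
f'=\Sc g,\qquad g'=-\Lambda\M f,\qquad f(0)=c^{-1}g(0).
\]
This linear system has continuous coefficients, so $f$ is determined by the scalar $g(0)$.
\end{proof}

\begin{proof}[Proof of simplicity for $r>1$]
Take $Y$ and $V$ from Lemma \ref{lem:invariant}. By invariance we may write $(nY)^{-1}=U^\dagger M_nU$, where $M_n$ is diagonal with decreasing entries and $U$ is an independent Haar unitary. Let $\Gamma_n$ be $\sqrt n$ times the first $r$ columns of $U$. Since $V$ commutes with $\Sigma$, the matrix $(nW_{n,\Sigma})^{-1}$ has the same eigenvalues as $(nY)^{-1/2}\Sigma^{-1}(nY)^{-1/2}$, and hence as
\[
M_n^{}+M_n^{1/2}\Gamma_n^{}\Theta_n^{}\Gamma_n^\dagger M_n^{1/2}.
\]

View these matrices as operators on $\ell^2$. The law of $M_n$ does not depend on $r$. So the case $r=1$, $\Sigma=I$, which is now proved, shows that $M_n\Rightarrow M$ in trace norm, where $M$ is diagonal with distinct positive entries. The entries of $\Gamma_n$ have mean square one. By Gram--Schmidt and the law of large numbers, they converge in finite dimensional distributions to those of an $\infty\times r$ array $\Gamma$ of independent unit Gaussians, which we take independent of $M$. Given $M_n$, the rows beyond the $k$th contribute $r\sum_{j>k}(M_n)_{jj}$ to the mean of $\|M_n^{1/2}\Gamma_n\|^2$. These tails are uniformly small in probability as $k\to\infty$. Hence $M_n^{1/2}\Gamma_n\Rightarrow M^{1/2}\Gamma$ in Hilbert--Schmidt norm, jointly with $M_n$.

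Comparing with Section \ref{sec:limit}, the eigenvalues of $\G_r$ have the law of those of $M+M^{1/2}\Gamma C^{-1}\Gamma^\dagger M^{1/2}$. The law of $\Gamma$ is invariant under unitary matrices acting on the right, so we may replace this operator by
\[
M+\sum_{i=1}^r\theta_i^{}w_i^{}w_i^\dagger .
\]
Here $\theta_i\ge0$ are the eigenvalues of $C^{-1}$ and $w_i$ are the columns of $M^{1/2}\Gamma$. Given $M$, the $w_i$ are independent Gaussian vectors, each almost surely not orthogonal to any fixed nonzero vector.

Suppose that $Q=M+\sum_{i<j}\theta_i^{}w_i^{}w_i^\dagger$ has simple eigenvalues, as it does for $j=1$. Its eigenvectors lie on countably many lines, so almost surely none is orthogonal to $w_j$. If $Q+\theta_j^{}w_j^{}w_j^\dagger$ had a multiple eigenvalue, that eigenspace would contain a nonzero vector orthogonal to $w_j$. Such a vector would be an eigenvector of $Q$, a contradiction. Induction on $j$ completes the proof.
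\end{proof}

\end{document}
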